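\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\back}{\backslash}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
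\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Special theta forms at the boundary]{Special theta forms at the Borel--Serre boundary: a short proof of the Funke--Millson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Funke and Millson showed that the special theta forms with local coefficients for $\SO(p,q)$ extend to the (big) Borel--Serre compactification, and that on each face they are cohomologous to special theta forms for a smaller orthogonal group. We give a short proof of their theorem. It rests on one Gaussian integral, one Poisson summation and one explicit primitive, and it treats all signatures, faces and coefficient systems together.
\end{abstract}

\maketitle

\section{Introduction}

Theta series are among the few sources of explicit cohomology classes on arithmetic quotients of symmetric spaces. For orthogonal groups, Kudla and Millson \cite{KM} constructed closed theta forms whose Fourier coefficients are dual to special cycles, and Funke and Millson \cite{FM06} extended the construction to local coefficients. On a non-compact quotient one needs to know how these forms behave at infinity. The answer is the main theorem of \cite{FM}, which we prove here by a shorter route.

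\medskip

Let $V$ be a non-degenerate quadratic space over $\Q$ of signature $(p,q)$ and dimension $m$, even or odd. Let $D$ be the symmetric space of $G=\SO_0(V_\R)$. Fix $n\geq1$, a coset $\calL$ of a lattice in $V^n$, and a congruence subgroup $\G\subset G$ preserving $\calL$, and put $X=\G\back D$. Let $\la$ be a partition with $i(\la)\leq n$ nonzero parts. We write $\bS_\la$ for its Schur functor and $\bS_{[\la]}(V_\C)$ for the harmonic tensors in $\bS_\la(V_\C)$. The special Schwartz form $\varphi^V_{nq,[\la]}$ (Definition~\ref{def:phi}) and the Weil representation $\omega$ give the series
\[
\theta_\calL(\varphi^V_{nq,[\la]})=\sum_{x\in\calL}\omega(g')\varphi^V_{nq,[\la]}(x),\qquad g'\in\Mp_n(\R).
\]
It is a closed $nq$-form on $X$ with coefficients in $\bS_{[\la]}(V_\C)$, depending linearly on a vector in $\bS_\la(\C^n)$. This vector and $g'$ are arbitrary, and we suppress them.

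Let $\overline X$ be the Borel--Serre compactification, or the big Borel--Serre compactification if $V$ is $\Q$-split of signature $(p,p)$. In both cases the faces $e'(P)$ come from rational isotropic flags. Let $E$ be the largest member of the flag of $P$, and put
\[
\ell=\dim E,\qquad W=E^\perp/E,\qquad \mu=\ell\varpi_n+\la=(\la_1+\ell,\dots,\la_n+\ell).
\]
Let $X_W$ be the corresponding locally symmetric space for $W$, and let $\widehat\calL$ be the image of $\calL\cap(E^\perp)^n$ in $W^n$. It is a coset of a lattice, or empty.

\begin{theorem}[{\cite[Theorem 1.1]{FM}}]\label{main}\leavevmode
\begin{enumerate}
\item The form $\theta_\calL(\varphi^V_{nq,[\la]})$ has a smooth extension to the manifold with corners $\overline X$. Near each face $e'(P)$ it is the sum of a special form in the sense of \cite{GHM}, namely the pullback under geodesic retraction of an $N_P$-invariant form on the face, and a form which decreases rapidly towards the face together with all its derivatives.
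\item There are embeddings
\[
\iota_P:H^{j}(X_W,\bS_{[\mu]}(W_\C))\hookrightarrow H^{j+n\ell}(e'(P),\bS_{[\la]}(V_\C)),\qquad j\geq0,
\]
such that
\[
\big[\theta_\calL(\varphi^V_{nq,[\la]})|_{e'(P)}\big]=\iota_P\big[\theta_{\widehat\calL}(\varphi^W_{n(q-\ell),[\mu]})\big].
\]
\end{enumerate}
This class is zero if $\ell\geq2$ and $n>\min(p,[\frac m2])-\ell$. For $\ell=1$ it is zero if $n>p-1$ or $n>m-2-i(\la)$.
\end{theorem}

The decomposition in (1) is taken face by face, as in \cite[Remark 9.8]{FM}, and we obtain square-exponential decay (Proposition~\ref{prop:corner}). In Witt index one there is also a single decomposition on all of $\overline X$. In general there is none, see Remark~\ref{rem:global}.

\medskip

{\it The proof}. A point of $D$ determines a lift $\tilde w\in (E^\perp)^n$ of each $w\in W^n$. As the point moves, $\tilde w$ moves in an affine space under $E^n$. The argument is organized around the pullback $c(w)$ of the top-degree form $x^{[\la]}dx$ on this affine space, where $x^{[\la]}$ is the harmonic Schur power of $x$. There are three steps.

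First, $c$ is closed, and an explicit formula shows that its Laplacians in $w$ are exact. Together with a count of tensor degrees, this gives all that we need about $\iota_P$ (Section~\ref{sec:nil}). Second, integrating $\varphi^V$ over $E^n$ gives $\varphi^W$ with $c$ as its coefficient (Section~\ref{sec:local}). Third, we apply Poisson summation along the \emph{smallest} member of a flag, where only one parameter matters. Smoothness at the corners then follows from a telescoping sum (Section~\ref{sec:global}).

The proof in \cite{FM} passes through three models of the Weil representation, two differential graded algebras, product rules for Young symmetrizers, and Hodge theory on a triply graded nilpotent complex. We need only the Schr\"odinger model, and we do not use Kostant's theorem on nilpotent cohomology in place of the rest. Lemma~\ref{lem:primitive} also supplies primitives for the non-harmonic terms, a construction omitted in the proof of \cite[Proposition 6.3(iii)]{FM}. We use no result of \cite{FM}. Apart from classical facts, stated where they are needed, we quote only the closedness of the special Schwartz forms \cite{FM06}.

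\medskip

{\it Earlier work}. The plan of combining a local restriction formula with Poisson summation is that of \cite{FM}. The hyperbolic case with trivial coefficients is in \cite{FM02}. Integration over an isotropic subspace is the standard way to compute constant terms in the theta correspondence \cite{Ra,Ku}, and the cancellation in \eqref{eq:integral} is a generating-function version of the one obtained from \cite[Lemma 4.5]{FM}. The passage from polynomials to Schwartz functions in \eqref{eq:gen} is the operator $\exp(-\Delta/8\pi)$ of Vign\'eras and Borcherds, see \cite{Bo,Ho}. Pluriharmonic polynomials go back to \cite{KV} and are applied to the special forms in \cite{BMM}. Garcia \cite{Ga} and Branchereau \cite{Br} describe the Kudla--Millson form through the tautological bundle. We share that point of view, though we do not need their formalism. Averaging over the unipotent radical is a classical device, see \cite{Ha}.

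\section{Basic notations}

We write $V,E,W$ also for the real points of these spaces. A form on a quotient with local coefficients is an invariant vector-valued form upstairs. For $n$-tuples we put $(x,y)=\sum_i(x_i,y_i)$.

\subsection{The symmetric space and Witt splittings}

We view $D$ as the set of negative $q$-planes $z\subset V$. Let $\sigma_z$ be $-1$ on $z$ and $1$ on $z^\perp$. The majorant of $z$ is $(x,y)_z=(x,\sigma_zy)$, with norm $|x|_z$.

Let $E$ be a totally isotropic subspace with basis $u_1,\dots,u_\ell$, and let $W=E^\perp/E$. Let $Y$ be the manifold of totally isotropic complements $E'$ of $E^\perp$. Each of them gives a splitting
\[
V=E\oplus(E\oplus E')^\perp\oplus E'.
\]
Let $\tilde w$ be the lift of $w\in W$ to the middle summand, and let $u_1',\dots,u_\ell'\in E'$ be dual to the $u_k$. Thus the $u_k$ are constant, while $\tilde w$ and $u'_k$ are $V$-valued \emph{functions} on $Y$.

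For $z\in D$ let $\bar z$ be the image of $z\cap E^\perp$ in $W$. It is a point of the symmetric space $D_W$ of $W$. The splitting given by $E'=\sigma_zE$ is orthogonal for the majorant, and $w\mapsto\tilde w$ carries $\sigma_{\bar z}$ to $\sigma_z$. The map
\[
\pi_E:D\longrightarrow D_W\times Y,\qquad z\longmapsto(\bar z,\sigma_zE),
\]
is equivariant for the stabilizer of $E$. We use it to regard functions and forms on $D_W\times Y$ as living on $D$.

\subsection{Parabolic subgroups and the Borel--Serre compactification}

Let $\bF=(F_1\subset\dots\subset F_d=E)$ be a flag of nonzero rational totally isotropic subspaces, and let $P$ be the identity component of its stabilizer. Choose $z_0\in D$ such that $E_0'=\sigma_{z_0}E$ is rational. The splitting given by $E_0'$ embeds $\Orth(W)\times\GL(E)$ in $\Orth(V)$. Let $U_j$ be the orthogonal complement of $F_{j-1}$ in $F_j$ for $(\,,\,)_{z_0}$, where $F_0=0$. Then $P=NAM$, where $N=N_P$ is the unipotent radical,
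\[
M=\SO_0(W)\times\textstyle\prod_j\SL(U_j),
\]
and $A$ consists of the elements $a(r)\in\GL(E)$, $r\in(0,\infty)^d$, which act on $U_j$ by
\[
t_j=(r_jr_{j+1}\cdots r_d)^{-1}.
\]
The symmetric space $D_P$ of $M$ has $D_W$ as a factor. Writing $z=\mathsf n\,\mathsf m\,a(r)z_0$ with $\mathsf n\in N$ and $\mathsf m\in M$ identifies $D$ with the interior of the \emph{corner}
\[
D(\bF)=N\times D_P\times[0,\infty)^d.
\]
The face $e(P)=N\times D_P$ is the locus $r=0$, and the geodesic retraction is the projection onto it. The corner of the flag with $F_j$ omitted is the open subset $\{r_j>0\}$. Its $r$-coordinates are the remaining $r_i$, up to positive smooth factors. The corners form an open cover of $\overline D$, and $\overline X=\G\back\overline D$.

If $V$ is not $\Q$-split of signature $(p,p)$, then flags correspond to proper rational parabolic subgroups and the $r_j^{-1}$ are the simple roots, so this is the construction of \cite{BS}. In the split case the same description is the definition of the big compactification \cite[Definition 10.4]{FM}. We shall never need to separate the two cases.

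Changing $r_1,\dots,r_j$ multiplies $a(r)$ by an element of $A\cap\GL(F_j)$, and such an element fixes $\pi_{F_j}(z_0)$. Hence
\begin{equation}\label{eq:indep}
\pi_{F_j}\ \text{does not depend on}\ r_1,\dots,r_j.
\end{equation}
In particular $\pi_E$ factors through $e(P)$. There it is given by the projection $D_P\to D_W$ and the orbit map $N\to Y$, $\mathsf n\mapsto\mathsf nE_0'$.

As in \cite{FM}, put $\G_P=\G\cap P\subset NM$ and $e'(P)=\G_P\back e(P)$. Let $\G_W$ be the image of $\G_P$ in $\SO_0(W)$, and let $X_W=\G_W\back D_W$. The group $\G\cap N$ is cocompact in $N$. The group $\G\cap\SO_0(W)$ has finite index in $\G_W$, since both are arithmetic.

\section{Review of representation theory}

Let $U$ be a non-degenerate complex quadratic space. In this section $\mu$ is any partition with at most $n$ parts, and $k=|\mu|$. The space $\bS_\mu(U)$ is the image of a Young idempotent $s$ on $U^{\otimes k}$. A tensor is \emph{harmonic} if all its contractions vanish. The orthogonal projection $\calH$ onto the harmonic tensors commutes with $s$, and $\bS_{[\mu]}(U)=\calH\bS_\mu(U)\subset\bS_\mu(U)$. A tuple $y\in U^n=\Hom(\C^n,U)$ induces a map
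\[
y^\mu:\bS_\mu(\C^n)\to\bS_\mu(U),\qquad\text{and we put}\quad y^{[\mu]}=\calH\circ y^\mu.
\]
We use three classical facts, see \cite[\S\S6.1, 19.5]{FH} and \cite[Chapters 5, 10]{GW}.

\begin{enumerate}
\item[(R1)] Let $Z$ be a vector space, and let $f:U^n\to\Hom(\bS_\mu(\C^n),Z)$ be a polynomial with $f(yh)=f(y)\circ\bS_\mu(h)$ for $h\in\GL_n(\C)$. Then $f(y)=T\circ y^\mu$ for a unique linear map $T:\bS_\mu(U)\to Z$. This is the Cauchy decomposition of $\C[U^n]$.
\item[(R2)] For $j<k$, the $\Orth(U)$-modules $\bS_{[\mu]}(U)$ and $U^{\otimes j}$ have no common constituent. Indeed, by the first fundamental theorem the image of an equivariant map $U^{\otimes j}\to U^{\otimes k}$ lies in the span of the insertions of the metric, which is $\ker\calH$.
\item[(R3)] The $\GL(U)$-module $\bS_\mu(U)$ is irreducible if $i(\mu)\leq\dim U$, and zero otherwise. If the first two columns of $\mu$ together have more than $\dim U$ boxes, then $\bS_{[\mu]}(U)=0$.
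\end{enumerate}

In orthonormal coordinates put $\Delta_{ij}=\sum_\alpha\partial^2/\partial y_{\alpha i}\partial y_{\alpha j}$ for $1\leq i,j\leq n$. A polynomial on $U^n$ is \emph{pluriharmonic} if all $\Delta_{ij}$ annihilate it. This condition is stable under $\GL_n(\C)$. The next lemma is well known.

\begin{lemma}\label{lem:harm}
The polynomial $T\circ y^\mu$ is pluriharmonic if and only if $T=T\calH$.
\end{lemma}

\begin{proof}
We may take $Z=\C$ and write $Ts=(\tau,\cdot\,)$ with $\tau\in U^{\otimes k}$. Then $T=T\calH$ means that $\tau$ is harmonic. The components of $T\circ y^\mu$ are the polynomials $f_v(y)=(\tau,y^{\otimes k}v)$ for $v\in(\C^n)^{\otimes k}$, and $f_v=f_{sv}$. The $\Delta_{ij}$ act on them through contractions of $\tau$. This proves one direction.

Conversely, suppose that the $f_v$ are pluriharmonic, and enlarge $n$ to some $n'\geq k$. The $v\in\bS_\mu(\C^{n'})$ with $f_v$ pluriharmonic form a nonzero $\GL_{n'}$-submodule, so every $f_v$ is still pluriharmonic. One of them is $(\tau,y_1\otimes\dots\otimes y_k)$. Applying $\Delta_{ij}$ to it shows that the contraction of $\tau$ in the places $i,j$ vanishes.
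\end{proof}

\section{Nilpotent Lie algebra cohomology and the map $\iota_P$}\label{sec:nil}

From now on $\mu=\ell\varpi_n+\la$ and $\bV=\bS_{[\la]}(V_\C)$. We identify $\bS_\mu(\C^n)$ with $\bS_\la(\C^n)\otimes\det^\ell$.

\subsection{A cocycle and a primitive}

Define $1$-forms on $Y$ by
\[
\nu_k(w)=(d\tilde w,u_k'),\qquad \zeta_{kl}=(du_k',u_l')=-\zeta_{lk}.
\]
Let $\{\epsilon_\alpha\}$ be an orthonormal basis of $W_\C$. The form $d\tilde w$ takes values in $E$, and the inner products among the $u_k,\tilde\epsilon_\alpha,u_k'$ are constant. Hence
\begin{equation}\label{eq:structure}
\begin{aligned}
d\tilde w&=\sum_k\nu_k(w)u_k,&\quad du_k'&=-\sum_\alpha\nu_k(\epsilon_\alpha)\tilde\epsilon_\alpha+\sum_l\zeta_{kl}u_l,\\
d\nu_k(w)&=0,& d\zeta_{kl}&=-\sum_\alpha\nu_k(\epsilon_\alpha)\wedge\nu_l(\epsilon_\alpha).
\end{aligned}
\end{equation}
For $w=(w_1,\dots,w_n)\in W_\C^n$ put $\nu_{ik}=\nu_k(w_i)$ and
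\[
\nu=\nu(w)=\bigwedge_{i=1}^n\bigwedge_{k=1}^\ell\nu_{ik},\qquad c(w)=\nu(w)\otimes\tilde w^{[\la]}.
\]
Thus $c(w)$ is an $n\ell$-form on $Y$ with values in $\Hom(\bS_\la(\C^n),\bV)$, and it is polynomial in $w$. We call a family of forms $\eta(w)$ with these values \emph{natural} if $g\cdot\eta(w)=\eta(gw)$ for all $g\in\Orth(V)$ which preserve $E$ and have determinant one on $E$.

\begin{lemma}\label{lem:primitive}
The family $c$ is natural and closed, and $\Delta_{ij}c=d\eta_{ij}$ for natural families $\eta_{ij}$.
\end{lemma}

\begin{proof}
Put $f(x)=x^{[\la]}$ for $x\in V_\C^n$. Write $f_i(v)$ for its derivative along $v$ in the variable $x_i$, and $f_{ij}(v,v')$ for the second derivatives. All of these are evaluated at $x=\tilde w$. By \eqref{eq:structure} we have $df=\sum_{i,k}\nu_{ik}f_i(u_k)$. Every $\nu_{ik}$ is a factor of $\nu$, so $c=\nu f$ is closed.

Treat the $\nu_{ik}$ for a moment as free generators of an exterior algebra, and let $\partial_{ik}$ be the dual odd derivations. This defines closed forms $\partial_{ik}\nu$ and $\partial_{jl}\partial_{ik}\nu$, obtained from $\nu$ by omitting factors. For double indices $I,J,K$ we have
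\begin{equation}\label{eq:omit}
\nu_I\wedge\partial_J\nu=\delta_{IJ}\nu,\qquad
\nu_I\wedge\partial_J\partial_K\nu=\delta_{IJ}\partial_K\nu-\delta_{IK}\partial_J\nu.
\end{equation}
Define
\[
\beta_{ij}=\sum_k(\partial_{ik}\nu)\,f_j(u_k'),\qquad
\gamma_{ij}=\sum_{k,l}\zeta_{kl}\wedge(\partial_{jl}\partial_{ik}\nu)\,f.
\]
A change of the basis $u_k$ with determinant one leaves $\nu$ fixed and transforms $u_k'$ and $\partial_{ik}$ dually. So it leaves $c,\beta_{ij},\gamma_{ij}$ unchanged. Since $f$ is $\Orth(V)$-equivariant, these families are natural.

We abbreviate
\begin{gather*}
S_{ij}=\sum_{k,\alpha}\nu_k(\epsilon_\alpha)\wedge(\partial_{ik}\nu)\,f_j(\tilde\epsilon_\alpha),\qquad
Z_{ij}=\sum_{k,l}\zeta_{kl}\wedge(\partial_{ik}\nu)\,f_j(u_l),\\
Q_{ij}=\sum_{k,l,\alpha}\nu_k(\epsilon_\alpha)\wedge\nu_l(\epsilon_\alpha)\wedge(\partial_{jl}\partial_{ik}\nu)\,f.
\end{gather*}
On products of the $\nu_I$, differentiation in $w_i$ along $\epsilon_\alpha$ acts as $\sum_k\nu_k(\epsilon_\alpha)\wedge\partial_{ik}$. This gives the first formula below. The other two follow from \eqref{eq:structure} and \eqref{eq:omit}.
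\begin{align*}
\Delta_{ij}c&=Q_{ij}+S_{ij}+S_{ji}+\nu\sum_\alpha f_{ij}(\tilde\epsilon_\alpha,\tilde\epsilon_\alpha),\\
d\beta_{ij}&=-S_{ij}+Z_{ij}+\nu\sum_kf_{ij}(u_k,u_k'),\\
d\gamma_{ij}&=-Q_{ij}-Z_{ij}-Z_{ji}.
\end{align*}
With $\eta_{ij}=-(\beta_{ij}+\beta_{ji}+\gamma_{ij})$ we obtain
\[
\Delta_{ij}c-d\eta_{ij}=\nu\Big(\sum_\alpha f_{ij}(\tilde\epsilon_\alpha,\tilde\epsilon_\alpha)+\sum_kf_{ij}(u_k,u_k')+\sum_kf_{ij}(u_k',u_k)\Big).
\]
The bracket is the operator $\Delta_{ij}$ of $V$, written in a Witt basis and applied to $f$. It vanishes by Lemma~\ref{lem:harm}.
\end{proof}

\subsection{The map $\iota_P$}

For $h\in\GL_n(\C)$ we have $\nu(wh)=\det(h)^\ell\nu(w)$. By (R1) there is therefore a unique linear map $T$ from $\bS_\mu(W_\C)$ to the $\bV$-valued $n\ell$-forms on $Y$ such that
\begin{equation}\label{eq:T}
c(w)=T\circ w^\mu.
\end{equation}
Let $\calC^\bullet$ be the complex of $N$-invariant $\bV$-valued forms on $N$. Evaluation at $1$ identifies it with $\bigwedge^\bullet\frakn^*\otimes\bV$, where $\frakn$ is the complexified Lie algebra of $N$. It is a completely reducible module for the reductive group $M'=\Orth(W)\times\prod_j\SL(U_j)$. Since $N$ acts trivially on $W$, natural families pull back under $N\to Y$ to $N$-invariant forms. So $T$ gives an $M'$-equivariant map from $\bS_\mu(W_\C)$ to the cocycles in $\calC^{n\ell}$, which we also call $T$.

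\begin{proposition}\label{prop:T}\leavevmode
\begin{enumerate}
\item[(i)] There is an $M'$-map $B:\bS_\mu(W_\C)\to\calC^{n\ell-1}$ with $T=T\calH+dB$.
\item[(ii)] There is an $\Orth(W)$-map $\rho:\calC^{n\ell}\to\bS_{[\mu]}(W_\C)$ such that $\rho d=0$ and $\rho T$ is the identity on $\bS_{[\mu]}(W_\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:primitive}, the polynomial $c$ is pluriharmonic modulo $d\calC^{n\ell-1}$. Lemma~\ref{lem:harm}, with $Z=\calC^{n\ell}/d\calC^{n\ell-1}$, shows that $T-T\calH$ takes values in $d\calC^{n\ell-1}$. Compose it with an equivariant section of $d$.

(ii) We first show that $T$ is injective on $\bS_{[\mu]}(W_\C)$. By (R3) we may assume $\dim W\geq n$. We work at $1\in N$ and regard $W$ as a subspace of $V$. The restriction map $\frakn\to\Hom(W_\C,E_\C)$ is onto, so the $\nu_k$ embed $W_\C^{\oplus\ell}$ in $\frakn^*$. By (R1), the formula $T_0\circ w^\mu=\nu(w)\otimes w^\la$ defines a $\GL(W_\C)$-map
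\[
T_0:\bS_\mu(W_\C)\longrightarrow\textstyle\bigwedge^{n\ell}(W_\C^{\oplus\ell})\otimes\bS_\la(W_\C),
\]
and $T=(1\otimes\calH_V)T_0$, where $\calH_V$ is the harmonic projection for $V$. Taking the $w_i$ linearly independent shows that $T_0\neq0$. So $T_0$ is injective by (R3). Following $T_0$ by a contraction in the factor $\bS_\la(W_\C)$ lowers the tensor degree, so the composite kills $\bS_{[\mu]}(W_\C)$ by (R2). Hence $T=T_0$ on $\bS_{[\mu]}(W_\C)$, and $T$ is injective there.

Let $\rho$ be any $\Orth(W)$-equivariant left inverse. As $\Orth(W)$-modules, $\frakn^*$ and $V_\C$ are sums of copies of $W_\C$ and $\C$. So $\calC^{n\ell-1}$ embeds in a sum of powers $W_\C^{\otimes j}$ with $j\leq n\ell-1+|\la|<|\mu|$. Thus $\rho d=0$ by (R2).
\end{proof}

For a form $\alpha=\sum\alpha_b\otimes v_b$ on $D_W$ with values in $\bS_\mu(W_\C)$, put
\[
\alpha\wedge T=\sum\alpha_b\wedge T(v_b).
\]
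This is a form on $D_W\times Y$, and it pulls back to an $N$-invariant form on $e(P)$. We define $\alpha\wedge B$ on $e(P)$ in the same way. If $\alpha$ is $\G_W$-invariant, then both are $\G_P$-invariant, because $T$ and $B$ are $M$-equivariant. Moreover $d(\alpha\wedge T)=d\alpha\wedge T$.

\begin{proposition}\label{prop:iota}
The map $\alpha\mapsto\alpha\wedge T$ induces an embedding
\[
\iota_P:H^{j}(X_W,\bS_{[\mu]}(W_\C))\hookrightarrow H^{j+n\ell}(e'(P),\bV).
\]
\end{proposition}

\begin{proof}
Let $\alpha$ represent a class on the left, and suppose $\alpha\wedge T=d\beta$ with $\beta$ invariant under $\G_P$. Put $\G_1=\G\cap\SO_0(W)$. Averaging over $N/(\G\cap N)$ gives a primitive which is invariant under $N$ and $\G_1$. Restrict it to $N\times D_W$, fixing a point in the other factors of $D_P$. It becomes a form on $D_W$ with values in $\calC^\bullet$. Its components $\beta'$ in $\calC^{n\ell}$ and $\beta''$ in $\calC^{n\ell-1}$ satisfy
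\[
T\alpha=d_{D_W}\beta'+(-1)^jd_N\beta''.
\]
Applying $\rho$ gives $\alpha=d(\rho\beta')$. The form $\rho\beta'$ is $\G_1$-invariant, and its average over the finite set $\G_W/\G_1$ is a primitive of $\alpha$ on $X_W$.
\end{proof}

\begin{remark}
The map $T_0$ embeds $\bS_\mu(W_\C)$ in the $\SL(E)$-invariants of its target, which are $\bS_{\ell\varpi_n}(W_\C)\otimes\bS_\la(W_\C)$. It occurs there once. So $\iota_P$ is the embedding of \cite{FM}, up to normalization.
\end{remark}

\section{Special Schwartz forms and their local restriction}\label{sec:local}

\subsection{The special Schwartz forms}

Let $z\in D$, and let $f$ be a vector-valued polynomial on $(z^\perp)^n$. In orthonormal coordinates, replace each variable $y_{\alpha i}$ of $f$ by the operator $\frac12\big(x_{\alpha i}-\frac1{2\pi}\frac{\partial}{\partial x_{\alpha i}}\big)$, and apply the result to $e^{-\pi|x|_z^2}$. We denote the resulting Schwartz function on $V^n$ by $\langle f\rangle_z$. As power series in $a\in(z^\perp)^n$,
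\begin{equation}\label{eq:gen}
\langle e^{(a,\cdot)}\rangle_z(x)=\exp\Big((a,x)-\frac{(a,a)}{8\pi}-\pi|x|_z^2\Big).
\end{equation}
Indeed, the two sides agree at $a=0$, and on both $\partial/\partial a_{\alpha i}$ acts as the operator above.

Orient the tautological bundle on $D$, whose fiber at $z$ is $z$. Let $e_1,\dots,e_q$ be a local oriented frame, orthonormal for the majorant and viewed as $V$-valued functions. For $y\in(z^\perp)^n$ put
\[
\kappa_z(y)=\bigwedge_{i=1}^n\bigwedge_{j=1}^q(y_i,de_j)\ \in\ \textstyle\bigwedge^{nq}T_z^*D.
\]
This does not depend on the frame.

\begin{definition}\label{def:phi}
The special Schwartz forms are given at $z\in D$ by
\[
\varphi^V_{nq,\la}=2^{nq/2}\langle\kappa_z(y)\otimes y^\la\rangle_z,\qquad
\varphi^V_{nq,[\la]}=\calH\varphi^V_{nq,\la}.
\]
\end{definition}

For an orthonormal basis $\{v_\alpha\}$ of $z^\perp$, the $(v_\alpha,de_j)$ are the usual basis of $T_z^*D$. So these are the forms of \cite{FM06}, normalized as in \cite[\S7.1]{FM}. They are $G$-invariant by construction, and for each $x\in V^n$ they are closed on $D$ by \cite[Theorem 5.7]{FM06}. (There $n\leq p$. If $n>p$, then $\kappa=0$ or $D$ is a point.)

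\subsection{Local restriction}

Let $du$ be the Lebesgue measure on $E^n$ given by the basis $u_k$. For a Schwartz function $\phi$ on $V^n$ and $w\in W^n$ put
\[
I_E\phi(w)=\int_{E^n}\phi(\tilde w+u)\,du.
\]
This does not depend on the lift $\tilde w$. The Weil representation is generated by the multiplications by $\exp(\pi i\sum b_{jk}(x_j,x_k))$, with $b$ real symmetric, and by the Fourier transform times a constant depending only on $n$ and $p-q$. The map $I_E$ intertwines the multiplications for $V$ and $W$, since the form on $E^\perp$ descends to $W$. It intertwines the Fourier transforms, by Fourier inversion in $u$. Hence
\begin{equation}\label{eq:intertwine}
I_E\,\omega_V(g')=\omega_W(g')\,I_E.
\end{equation}

\begin{theorem}\label{thm:local}
As forms on $D$ with values in Schwartz functions on $W^n$,
\[
I_E\,\varphi^V_{nq,[\la]}=\pm\,\varphi^W_{n(q-\ell),\mu}\wedge T.
\]
The sign depends only on $n,q,\ell$ and the orientations.
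\end{theorem}

\begin{proof}
Let $J=|u_1\wedge\dots\wedge u_\ell|_z$, and take all lifts with respect to $E'=\sigma_zE$. For a polynomial $f$ on $(z^\perp)^n$ we claim that
\begin{equation}\label{eq:integral}
I_E\langle f\rangle_z=J^{-n}\langle f(\tilde y)\rangle_{\bar z},
\end{equation}
where $y$ is the variable in $(\bar z^\perp)^n$. It suffices to check this on \eqref{eq:gen}. Write $a=\tilde b+v+\sigma_zv$ with $b\in(\bar z^\perp)^n$ and $v\in E^n$. Then $(a,\tilde y)=(b,y)$ and $(a,a)=(b,b)+2|v|_z^2$. At $x=\tilde w+u$ the exponent in \eqref{eq:gen} is therefore
\[
(b,w)-\frac{(b,b)}{8\pi}-\pi|w|_{\bar z}^2-\pi\Big|u-\frac{v}{2\pi}\Big|_z^2 .
\]
The exponential of the last term integrates to $J^{-n}$, which proves \eqref{eq:integral}.

Next we compute $\kappa_z(\tilde y)$. Take a local orthonormal frame $e_1,\dots,e_{q-\ell}$ of $\bar z$, and a basis $v_1,\dots,v_\ell$ of $E$ which is orthonormal for $(\,,\,)_z$ and smooth in $z$. The $\tilde e_j$ and the vectors $e_k^-=(v_k-\sigma_zv_k)/\sqrt2$ form an orthonormal frame of $z$. Fix a vector $w\in W$. Since $\tilde e_j$ stays in $E^\perp$, we have $(\tilde w,d\tilde e_j)=(w,de_j)$. Since $(\tilde w,e_k^-)=0$ identically and $d\tilde w$ takes values in $E$, we have
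\[
(\tilde w,de_k^-)=-(d\tilde w,e_k^-)=2^{-1/2}(d\tilde w,v_k)_z .
\]
The product of these $\ell$ forms is $\pm2^{-\ell/2}J\,\nu_1(w)\wedge\dots\wedge\nu_\ell(w)$. Hence
\[
\kappa_z(\tilde y)=\pm\,2^{-n\ell/2}J^n\,\kappa_{\bar z}(y)\wedge\nu(y).
\]
Now apply \eqref{eq:integral} to Definition~\ref{def:phi}. The powers of $J$ cancel, and we get
\[
I_E\,\varphi^V_{nq,[\la]}=\pm\,2^{n(q-\ell)/2}\langle\kappa_{\bar z}(y)\wedge c(y)\rangle_{\bar z}.
\]
By \eqref{eq:T}, this is the assertion.
\end{proof}

\section{Theta series and the global restriction}\label{sec:global}

Fix $g'$ and write $\theta=\theta_\calL(\varphi^V_{nq,[\la]})$. For a rational totally isotropic subspace $E\neq0$, let $\Lambda\subset E^n$ be the lattice of translations preserving $\calL$. We scale the real basis $u_k$ so that $\Lambda$ has covolume one. We have $\widehat\calL=(\calL\cap(E^\perp)^n)/\Lambda$. By \eqref{eq:intertwine} and Theorem~\ref{thm:local},
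\begin{equation}\label{eq:thetaE}
\theta_E:=\sum_{w\in\widehat\calL}I_E\big(\omega(g')\varphi^V_{nq,[\la]}\big)(w)
=\pm\,\theta_{\widehat\calL}(\varphi^W_{n(q-\ell),\mu})\wedge T.
\end{equation}
In particular, the form $\theta_E$ on $D$ is a pullback under $\pi_E$.

\subsection{Extension to the corners}

Let $t$ be one of the functions $t_j$ on a corner. We call a form \emph{$t$-negligible} if it extends smoothly to the corner and, on each compact subset, every derivative of its coefficients is $O(e^{-\varepsilon t^2})$ for some $\varepsilon>0$.

\begin{lemma}\label{lem:poisson}
For every flag $\bF$, the form $\theta-\theta_{F_1}$ is $t_1$-negligible on $D(\bF)$.
\end{lemma}

\begin{proof}
In this proof $E=F_1$ and $t=t_1=(r_1\cdots r_d)^{-1}$. We work in a compact subset of the corner, and $\varepsilon$ denotes varying positive constants. Then $t\gg1$ and $r_j^{-1}\ll t$. Write $z=gz_0$, with $g=\mathsf n\,\mathsf m\,a(r)$ and $\mathsf m$ a smooth function on $D_P$. The entries of $g^{\pm1}$ are Laurent polynomials in $r$ with smooth coefficients. So each of their derivatives is bounded by a power of $t$.

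Call a function \emph{Gaussian} if it is a polynomial times $e^{-Q}$, where $Q$ is a complex quadratic form with positive definite real part. This class is stable under $\omega(g')$, under partial Fourier transforms, and under the Lie algebra of $G$. By $G$-invariance, $\omega(g')\varphi^V_{nq,[\la]}(x)$ is a finite sum of terms $\phi(g^{-1}x)\,\beta$. Here $\phi$ is Gaussian, and the form $\beta$ is polynomial in the entries of $g$ and $g^{-1}dg$. The corresponding term of $\theta-\theta_E$ is $R(\phi,g)\beta$, where
\[
R(\phi,g)=\sum_{x\in\calL}\phi(g^{-1}x)-\sum_{x\in(\calL\cap(E^\perp)^n)/\Lambda}\ \int_{E^n}\phi(g^{-1}(x+u))\,du .
\]
Differentiating $R(\phi,g)$ gives expressions of the same kind, multiplied by entries of $g^{-1}dg$. So it suffices to show $R(\phi,g)=O(e^{-\varepsilon t^2})$ for every Gaussian $\phi$. All derivatives of $\theta-\theta_E$ then satisfy such a bound, and the form extends smoothly by zero.

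Poisson summation over $\Lambda$ gives
\[
R(\phi,g)=\sum_{(x,\xi)}\int_{E^n}\phi(g^{-1}(x+u))\,e^{-2\pi i\xi(u)}\,du .
\]
Here $(x,\xi)$ runs over those points of the lattice coset $\calL/\Lambda\times\Lambda^*$ in $(V/E)^n\times(E^n)^*$ for which $x\notin(E^\perp/E)^n$ or $\xi\neq0$. Substituting $gu$ for $u$ turns the integral into a partial Fourier transform of $\phi$. So each term is
\[
O\big(t^{n\dim E}e^{-\varepsilon L^2}\big),\qquad L^2=|g^{-1}x|^2+|\xi\circ g|^2,
\]
with fixed norms on $(V/E)^n$ and $(E^n)^*$.

Since $E$ is the smallest member of the flag, $g$ acts on $E$ as $t$ times an element of a compact subset of $\GL(E)$. By duality the same holds for $g^{-1}$ on $V/E^\perp$. The pair $(x\bmod (E^\perp)^n,\xi)$ is a nonzero point of a fixed lattice coset, so $L\gg t$. Also $\|g\|\ll t$, so $L\gg t^{-1}|(x,\xi)|$. Thus $L^2\gg t^2+t^{-2}|(x,\xi)|^2$, and
\[
R(\phi,g)\ll t^{n\dim E}e^{-\varepsilon t^2}\sum_{(x,\xi)}e^{-\varepsilon|(x,\xi)|^2/t^2}\ll t^{n\dim E+nm}e^{-\varepsilon t^2}.\qedhere
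\]
\end{proof}

\begin{proposition}\label{prop:corner}
Let $\bF=(F_1\subset\dots\subset F_d=E)$, and put $\theta_{F_0}=\theta$. In the decomposition
\[
\theta=\theta_E+\sum_{j=1}^d(\theta_{F_{j-1}}-\theta_{F_j}),
\]
the form $\theta_E$ is the pullback of an $N$-invariant form on $e(P)$, and the $j$-th summand is $t_j$-negligible on $D(\bF)$.
\end{proposition}

\begin{proof}
The statement on $\theta_E$ follows from \eqref{eq:thetaE} and \eqref{eq:indep}. The case $j=1$ is Lemma~\ref{lem:poisson}. Let $j>1$. By \eqref{eq:indep}, the $j$-th summand is its own pullback under the map which sets $r_1=\dots=r_{j-1}=1$. So we need only examine it near this locus. The locus lies in the corners of both flags $(F_{j-1}\subset\dots\subset F_d)$ and $(F_j\subset\dots\subset F_d)$. Near it, the first $t$-coordinate of either corner is $t_j$ times a positive smooth function. By Lemma~\ref{lem:poisson}, both $\theta-\theta_{F_{j-1}}$ and $\theta-\theta_{F_j}$ are $t_j$-negligible there. Hence so is their difference.
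\end{proof}

\subsection{The restriction formula}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:corner}, $\theta$ extends smoothly to every corner. Since $D$ is dense, these extensions agree on overlaps and define a $\G$-invariant form on $\overline D$. The form $\theta_E$ is special. The difference $\theta-\theta_E$ is $t_d$-negligible, because $t_j\gg t_d$ on compact subsets of the corner. This proves (1), and shows that $\theta$ and $\theta_E$ have the same restriction to $e(P)$.

Put $\alpha=\theta_{\widehat\calL}(\varphi^W_{n(q-\ell),\mu})$. It is closed and $\G_W$-invariant, and $\calH\alpha=\theta_{\widehat\calL}(\varphi^W_{n(q-\ell),[\mu]})$. By \eqref{eq:thetaE} and Proposition~\ref{prop:T}(i),
\[
\pm\,\theta|_{e'(P)}=\alpha\wedge T=(\calH\alpha)\wedge T+(-1)^{n(q-\ell)}d(\alpha\wedge B).
\]
We absorb the sign on the left into the embedding $\iota_P$ of Proposition~\ref{prop:iota}. This proves (2).

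It remains to apply (R3). The partition $\mu$ has $n$ rows, and $\dim\bar z^\perp=p-\ell$. So if $n>p-\ell$, then $y^\mu=0$ on $(\bar z^\perp)^n$, and $\alpha=0$. The first two columns of $\mu$ have $2n$ boxes if $\ell\geq2$, and $n+i(\la)$ boxes if $\ell=1$. When this number exceeds $\dim W=m-2\ell$, we have $\bS_{[\mu]}(W_\C)=0$. These conditions give the stated ranges of vanishing.
\end{proof}

\begin{remark}\label{rem:global}
If $V$ has Witt index one, the faces are compact and disjoint. Cutting off the forms $\theta_E$ in collars then writes $\theta$ on all of $\overline X$ as a special form plus a form vanishing to infinity order on the boundary.

In higher rank such a global decomposition need not exist. Take signature $(2,4)$, Witt index two, $n=1$, $\la=0$, and a flag $F_1\subset F_2$. Then $\theta_{F_2}=0$, since $n>p-2$. The special summand would thus restrict to zero on the face of this flag, and so would vanish near it. Hence the restriction of $\theta$ to the face of $F_1$ would vanish on a nonempty open set, and then everywhere, being real analytic. But this restriction is $\pm\theta_{\widehat\calL}(\varphi^W_{3,(1)})\wedge T$, with $W$ of signature $(1,3)$ and $T$ injective. It is nonzero if $\widehat\calL$ is a coset of a sufficiently sparse lattice through a point where $\omega(g')\varphi^W_{3,(1)}$ does not vanish.
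\end{remark}

\end{document}
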